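# A Reversed Formula for $F$-Polynomials and Stabilization Beyond Green Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta gave a closed formula for $F$-polynomials in terms of $c$-vectors and used it to show that deformed $F$-polynomials converge along green periodic mutation sequences. We give a formula in terms of the $c$-vectors of the reversed sequence, in which every deformed exponent is nonnegative whatever the colors. We then treat all periodic sequences, for all skew-symmetrizable matrices. After the period is replaced by a multiple, stabilization always holds outside a set of steps of density zero. It holds in full exactly when the colors are eventually periodic, which is automatic for period one quivers. Of Gupta's three closing conjectures, the first is true and the other two are false as stated.

## 1 Introduction

A mutation sequence $v_1,v_2,\dots$ produces exchange matrices $B_n$, $C$-matrices $C_n$ and $F$-polynomials $F_n$. Applying $-C_n^{-1}$ to each exponent vector of $F_n$ gives the *deformed $F$-polynomial* $S_n$. Eager and Franco [EF] observed that $S_n$ appears to converge along certain periodic sequences. The closest earlier results are the following.

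- Zhang [Z] proved convergence for several particular quivers. Reading [R] related the Kronecker limit to a scattering diagram.
- Gupta [G, Theorem 3.1] expressed $F_n$ as a sum indexed by the $c$-vectors of the sequence. She deduced that $S_i,S_{i+p},\dots$ converges when the sequence is $p$-periodic, the matrix is skew-symmetric, and every mutation is green [G, Theorem 6.4].
- Lin, Musiker and Nakanishi [LMN] recast her formula using the Fock–Goncharov decomposition. They record the observations of Keller and Cheung that it is an instance of wall-crossing. Fu, Peng and Ye [FPY] extended it to generalized quantum cluster algebras.

Once a red mutation occurs, the deformed form of Gupta's sum can contain negative exponents, and her convergence argument no longer applies. Our first result, Theorem 3.1, is a formula without this defect. Its terms for a given sequence are also among its terms for every sequence extending it to the left.

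We use it to remove the green hypothesis. Theorem 5.1 attaches to **every** periodic sequence a multiple $N$ of the period with two properties.

1. In each degree, $S_{n+N}$ agrees with $S_n$ for all $n$ outside a set of density zero.
2. All the sequences $S_i,S_{i+N},\dots$ converge if and only if the colors are eventually periodic.

For period one quivers no hypothesis on colors is needed (Theorem 6.2). In general we do not prove that the exceptional set in (1) is finite.

We also settle the three conjectures of [G, Section 8.2] as stated. Every $S_n$ is a polynomial; this can also be deduced from Cao's work on the $F$-invariant [C]. The coefficients of $S_n$ need not be bounded, even for green sequences, but they are bounded when finitely many matrices $B_n$ occur. Convergence with $N=p$ can fail.

## 2 Definitions

### 2.1 General Definitions

Let $B$ be an $r\times r$ integer matrix and $D=\operatorname{diag}(d_1,\dots,d_r)$ a positive integer matrix with $DB$ skew-symmetric. We follow the conventions of [FZ]. Write $\langle f,m\rangle=f^TDm$ and $|f|=\sum|f_l|$, and put $\hat y^f=y^fx^{Bf}$.

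The *$c$-vector of step $n$* is $c_n=C_{n-1}e_{v_n}$. It is nonnegative or nonpositive [GHKK, Corollary 5.5], and step $n$ is *green* or *red* accordingly. Let $\epsilon_n$ be its sign, and put $c_n^+=\epsilon_nc_n$ and $c_n^\vee=Dc_n/d_{v_n}$.

Let $A_n^{\pm}$ be the identity matrix with row $v_n$ changed to have $-1$ on the diagonal and $\max(\pm(B_{n-1})_{v_nl},0)$ in each column $l\ne v_n$. It is an involution and changes only coordinate $v_n$ of a vector.

We attach to step $n$ the automorphism
$$\mathfrak q_n(x^m)=x^m\,(1+\hat y^{c_n^+})^{-c_n^\vee\cdot m}$$
of $\mathbb Q[x^{\pm1}][[y]]$, fixing $y$, and put $\mathfrak p_n=\mathfrak q_1\circ\dots\circ\mathfrak q_n$. Let $\mathcal G_d$ be the group of automorphisms that fix $y$ and are the identity modulo $(y)$, taken modulo terms of $y$-degree greater than $d$. It is unipotent over $\mathbb Q$, hence torsion-free.

### 2.2 Known Results

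**(K1)** [NZ, Proposition 1.3 and Section 2]. We have $C_n=C_{n-1}A_n^{\epsilon_n}$ and $C_n^TDBC_n=DB_n$, and $c_n^\vee$ is integral.

**(K2)** [NZ, Theorem 1.2]. The sequence $v_n,\dots,v_1$ started at $-B_n$ has final $C$-matrix $C_n^{-1}$.

**(K3)** [LMN, Section 2]. With principal coefficients, the cluster variables after $n$ steps are the images under $\mathfrak p_n$ of Laurent monomials in $x$. The $\hat y$-variables are $\mathfrak p_n(\hat y^{C_ne_l})$.

**(K4)** [FZ, Corollary 6.3 and Proposition 5.3]. With coefficients in a tropical semifield, the variable created at step $n$ is $F_n(\hat y)$ times a Laurent monomial in the initial cluster and the coefficients. Replacing $B$ by $-B$ replaces $F_n(y)$ by a monomial times $F_n(y^{-1})$. Also, $F_n$ has constant term $1$ and nonnegative coefficients [GHKK].

**(K5)** [GHKK, Theorems 1.12, 2.13 and 5.6]; see [N] for these conventions. There is a consistent scattering diagram in $\mathbb R^r$. Each wall lies in a hyperplane $\langle f,\cdot\rangle=0$ with $0\ne f\in\mathbb N^r$, and acts by multiplying $x^m$ by a power series in $\hat y^f$ with constant term $1$. The path-ordered product $\mathfrak p_\theta$ from a generic point $\theta$ to the positive orthant depends only on $\theta$. It equals $\mathfrak p_n$ when $\langle C_ne_l,\theta\rangle>0$ for all $l$.

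**Lemma 2.1.** *Let $\theta$ be generic.*

(a) *Every nonconstant term $\hat y^f$ of $\mathfrak p_\theta^{-1}(x^m)/x^m$ has $\langle f,\theta\rangle<0$.*

(b) *The coefficient of $\hat y^e$ in this series depends on $\theta$ only through the signs of $\langle f,\theta\rangle$ for $0\le f\le e$.*

(c) *For fixed $B$ and $d$, the automorphisms $\mathfrak p_\theta$ take finitely many values in $\mathcal G_d$.*

*Proof.* A ray from $\theta$ in a generic positive direction enters the positive orthant, and it crosses only walls with $\langle f,\theta\rangle<0$. This gives (a).

Two points with the same signs as in (b) are joined by a generic path crossing no wall with $f\le e$. The walls it does cross act trivially modulo the monomials $y^f$ with $f\not\le e$. This gives (b). The same argument applied to the finitely many $f$ with $|f|\le d$ gives (c). ∎

## 3 $F$-Polynomial Formula

### 3.1 Derivation

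Fix $n$ and run the *reversed sequence* $w_j=v_{n+1-j}$, $1\le j\le n$, starting from $B'=-B_n$. Let $u_j$ be the $c$-vector of its $j$th step. Its exchange matrices, $C$-matrices and matrices $A^\pm$ will carry primes. From now on $\hat y$, $\mathfrak q_j$ and $\mathfrak p_j$ refer to the reversed sequence.

**Theorem 3.1.** *For every skew-symmetrizable $B$ and every mutation sequence,*
$$x_{v_n}S_n(\hat y)=\mathfrak p_n^{-1}(x_{v_n}).\tag{1}$$
*Explicitly, as a formal power series,*
$$S_n=\sum_{m\in\mathbb N^n}\ \prod_{j=1}^n\binom{u_j^\vee\cdot\big(e_{v_n}+\sum_{s<j}m_sB'u_s^+\big)}{m_j}\ y^{\sum_jm_ju_j^+}.\tag{2}$$
*One recovers $F_n$ by applying $-C_n$ to the exponents.*

*Proof.* Put principal coefficients at the seed with matrix $B'$. The reversed sequence ends at a seed with matrix $-B$. Mutating that seed at $v_1,\dots,v_n$ returns to the start, and the last step creates $x_{v_n}$.

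Apply (K4) to this return trip. It writes $x_{v_n}$ as $F_n$, evaluated at the inverses of the $\hat y$-variables of the end seed, times a Laurent monomial in the end cluster and in $y$. Now apply $\mathfrak p_n^{-1}$. By (K2) and (K3), the end cluster becomes a set of Laurent monomials and the end $\hat y$-variables become $\hat y^{C_n^{-1}e_l}$. Hence
$$\mathfrak p_n^{-1}(x_{v_n})=\mu\,S_n(\hat y)$$
for some Laurent monomial $\mu$ in $x$ and $y$.

To find $\mu$, fix a positive vector $\rho$ with $\mathbb Q$-linearly independent entries and define $\theta$ by
$$\langle f,\theta\rangle=\rho\cdot C_nf.\tag{3}$$
By (K2) and (K5), $\mathfrak p_n=\mathfrak p_\theta$. Give $x^my^f$ the weight $\langle f,\theta\rangle$. By Lemma 2.1(a), the unique term of largest weight in $\mathfrak p_n^{-1}(x_{v_n})$ is $x_{v_n}$. A term $y^e$ of $F_n$ gives a term of $S_n(\hat y)$ of weight $-\rho\cdot e$, so the unique term of largest weight there is $1$. Thus $\mu=x_{v_n}$, proving (1).

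Finally, $\mathfrak q_j^{-1}$ multiplies $x^m$ by $(1+\hat y^{u_j^+})^{u_j^\vee\cdot m}$. Apply $\mathfrak q_1^{-1},\dots,\mathfrak q_n^{-1}$ in turn to $x_{v_n}$ and expand binomially to get (2). ∎

### 3.2 Formula Discussion

The $j$th factor in (2) depends only on $B_n$ and the last $j$ mutations. Adding mutations at the beginning of the sequence therefore keeps every existing term. The next corollary says that each coefficient depends on the sequence only through finitely many signs.

**Corollary 3.2.** *The coefficient of $y^e$ in $S_n$ depends only on $B_n$, $v_n$, and the signs of $\rho\cdot C_nf$ for $0\le f\le e$.*

*Proof.* Combine (1), (3) and Lemma 2.1(b). ∎

**Example 3.3.** Take $b_{12}=2=-b_{21}$ and the sequence $2,1,2$, whose last step is red. Then
$$F_3=1+2y_1(1+y_2)+y_1^2(1+y_2)^3.$$
The monomial that Gupta attaches to the last step deforms to $y_2^{-1}$. Here $B'=B$ and $(u_1,u_2,u_3)=(e_2,e_1,-e_2)$, so (2) reads
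$$S_3=\sum_m\binom1{m_1}\binom{2m_1}{m_2}\binom{2m_2-1}{m_3}y_1^{m_2}y_2^{m_1+m_3}=1+2y_1y_2(1+y_2)+y_1^2y_2(1+y_2)^3.$$

## 4 Exponents and Coefficients of Deformed $F$-Polynomials

**Theorem 4.1.** *Every $S_n$ is a polynomial with nonnegative integer coefficients. If the $B_n$ range over a finite set, then each monomial has bounded coefficients in $S_1,S_2,\dots$.*

*Proof.* The exponents in (2) are nonnegative, and $S_n$ has the same coefficients as $F_n$. The second statement follows from Corollary 3.2. ∎

The finiteness hypothesis cannot be dropped, so Gupta's boundedness conjecture is false.

**Theorem 4.2.** *Let*
$$B=\begin{pmatrix}0&2&1\\-2&0&0\\-1&0&0\end{pmatrix}.$$
*The sequence $3,1,2,1,2,\dots$ is green, and for $n\ge2$ the coefficient of $y_{v_n}y_3^{\,l}$ in $S_n$ is $\binom{n-1}{l}$.*

*Proof.* Let $n\ge2$ and $i=v_n$, and let $i'$ be the other element of $\{1,2\}$. By induction, $B_{n-1}$ has entries
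$$b_{ii'}=2,\qquad b_{3i}=n-1,\qquad b_{3i'}=2-n.$$
Consequently column $3$ of $C_n$ stays equal to $-e_3$, and $c_n=(n-1)e_1+(n-2)e_2$. So the sequence is green, and columns $i$ and $3$ of $C_n$ are negative.

By Corollary 3.2, we may compute the coefficient from the two-step sequence $3,i$ that ends at $B_n$. For that sequence, columns $i$ and $3$ of the final $C$-matrix are $-e_i$ and $-e_3$, and the final $F$-polynomial is $1+y_i(1+y_3)^{n-1}$. ∎

**Lemma 4.3.** *The coefficient of $y_{v_n}$ in $S_n$ is $1$ if step $n$ is green and $0$ if it is red.*

*Proof.* This term comes from the term $y^{c_n}$ of $F_n$, so it is absent if the step is red. If the step is green, Corollary 3.2 reduces us to a sequence of length one, where $S_1=1+y_{v_1}$. ∎

## 5 Convergence in the Periodic Case

Call a sequence *$p$-periodic* if $v_{n+p}=v_n$ for all $n$ and $B_p=B$. Convergence is coefficientwise.

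**Theorem 5.1.** *For every $p$-periodic sequence, with $B$ skew-symmetrizable, there is a positive multiple $N$ of $p$ with the following properties.*

(a) *For each $d$, the set of $n$ for which $S_{n+N}$ and $S_n$ differ in degree at most $d$ has upper Banach density zero.*

(b) *The following are equivalent:*

  (i) *$S_i,S_{i+N},S_{i+2N},\dots$ converges for every $i$;*

  (ii) *the same holds with some positive integer in place of $N$;*

  (iii) *the sequence of colors is eventually periodic.*

Condition (iii) is a weak form of the sign stability of Ishibashi and Kano [IK].

One cannot take $N=p$, so Gupta's convergence conjecture is false as stated. For $b_{12}=1=-b_{21}$, the sequence $1,2,1,2,\dots$ is $2$-periodic. Its $F$-polynomials repeat the list
$$1+y_1,\quad 1+y_1+y_1y_2,\quad 1+y_2,\quad 1,\quad 1.$$
So $S_n=1$ exactly when $n\equiv0,4\pmod5$.

### 5.1 Limits of the Reversed Sequence

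Fix $i\in\{1,\dots,p\}$. For $n\equiv i\pmod p$, the reversed sequences are initial segments of one infinite $p$-periodic sequence $w_1,w_2,\dots$ started at $B'=-B_i$. Let $u=(u_1,u_2,\dots)$ be its $c$-vectors.

**Lemma 5.2.** *There is a $K$ such that $K^{-1}|u_j|\le|u_{j+p}|\le K|u_j|$ for all $j$. Moreover, $u_j$ and $u_{j+p}$ have the same sign whenever $|u_j|>K$.*

*Proof.* Extend the original sequence periodically to all integers. Let $C(a,b)$ be the $C$-matrix of $v_{a+1},\dots,v_b$ started at $B_a$, and put $u(a,b)=C(a,b)^{-1}e_{v_a}$. By (K2), this is the $c$-vector of the step $v_a$ when we run backwards from $-B_b$. Thus, with $a=i+1-j$,
$$u_j=u(a,i),\qquad u_{j+p}=u(a-p,i)=u(a,i+p).$$
Applying (K1) to the forward and the reversed sequence gives, for suitable signs,
$$u(a,b)=A_b^\pm\,u(a,b-1),\qquad C(a-1,b)=A_a^\pm\,C(a,b).\tag{4}$$
The $A_b^\pm$ form a finite set of invertible matrices, each changing one coordinate. The vectors $u(a,b)$ are primitive and sign-coherent. So $u(a,b)$ and $u(a,b-1)$ have the same sign unless $u(a,b-1)=\pm e_{v_b}$. Take $K$ to bound the operator norms of all products of at most $p$ of these matrices. ∎

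Let $\mathcal A$ consist of the nonzero sign-coherent integer vectors and two points $\pm\infty$. Topologize it so that positive vectors of growing norm tend to $+\infty$ and negative ones to $-\infty$. It is compact and metrizable. Let $T$ be the shift by $p$ places on $\mathcal A^{\mathbb N}$. Let $X$ be the set of limit points of $T^ku$ as $k\to\infty$; it is compact and $TX=X$.

Take $\xi\in X$, a limit along some subsequence of $k$. Let $\sigma_j$ be the sign of $\xi_j$, and let $J$ be the set of $j$ for which $\xi_j$ is finite. By Lemma 5.2, membership in $J$ depends only on $j\bmod p$, and so does $\sigma_j$ for $j\notin J$. Call $J$, together with the signs off $J$, the *type* of $\xi$. There are at most $3^p$ types.

Put
$$M_j=A_1'^{\,\sigma_1}\cdots A_j'^{\,\sigma_j},\qquad f_j=M_{j-1}e_{w_j}.$$
For each $j$ and all large $k$ in the subsequence, $C'_{kp+j}=C'_{kp}M_j$ and $u_{kp+j}=C'_{kp}f_j$.

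Let $L$ be the lattice generated by the $f_j$ with $j\in J$. It is finitely generated, so along the subsequence $C'_{kp}|_L$ is eventually a fixed injective map $\gamma$, and
$$\xi_j=\gamma(f_j)\qquad(j\in J).\tag{5}$$
By (K1), $\gamma$ preserves the form $\{e,f\}=e^TDB'f$.

**Lemma 5.3.** *The set $X$ is countable.*

*Proof.* The type, $L$ and $\gamma$ determine $\xi$. Indeed, $\sigma_1,\dots,\sigma_{j-1}$ determine $f_j$, and then either (5) or the type gives $\xi_j$ and its sign. There are countably many such triples. ∎

For $\xi\in\mathcal A^{\mathbb N}$, define $\mathfrak q_j(\xi)$ like $\mathfrak q_j$ with $\xi_j$ in place of $u_j$, and let it be the identity if $\xi_j$ is infinite. Its image in $\mathcal G_d$ is a locally constant function of $\xi$.

**Lemma 5.4.** *There is a positive multiple $N_i$ of $p$ such that, for every periodic $\xi\in X$, any $N_i$ consecutive factors $\mathfrak q_j(\xi)$ have product $1$.*

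*Proof.* Suppose $\xi$ has period $M$, a multiple of $p$, and put $h=\mathfrak q_1(\xi)\cdots\mathfrak q_M(\xi)$. For each $l$ and $d$, we have $h^l=\mathfrak p_{kp}^{-1}\mathfrak p_{kp+lM}$ in $\mathcal G_d$ for suitable large $k$. By Lemma 2.1(c), $h$ has finitely many powers in $\mathcal G_d$. This group is torsion-free and $d$ is arbitrary, so $h=1$. The product of any $M$ consecutive factors is conjugate to $h$, so it is also $1$.

It remains to find a period of $\xi$ that depends only on its type. Start with indeterminates $z_1,\dots,z_r$. At step $j$, write $a=w_j$, $(b_{al})$ for row $a$ of $B'_{j-1}$, and $\sigma=\sigma_j$, and replace
$$z_a\mapsto z_a^{-1},\qquad z_l\mapsto z_l\,z_a^{\max(\sigma b_{al},0)}(1+z_a^\sigma)^{-b_{al}}\quad(l\ne a),$$
omitting the last factor if $j\notin J$. For $j\in J$ this is the usual $Y$-mutation, which does not depend on $\sigma$. Let $Y_j$ be the value of $z_{w_j}$ just before step $j$. Then the sequence $(Y_j)_{j\in J}$ depends only on the type.

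Induction on the number of steps, using $M_j^TDB'M_j=DB'_j$, gives
$$Y_j=z^{f_j}\prod_{s<j,\ s\in J}\big(1+Y_s^{\sigma_s}\big)^{-\{f_s,f_j\}/d_{w_s}}.$$
On the other hand, the elements $\widetilde Y_j=\mathfrak q_1(\xi)\cdots\mathfrak q_{j-1}(\xi)(\hat y^{\xi_j})$, for $j\in J$, satisfy
$$\widetilde Y_j=\hat y^{\xi_j}\prod_{s<j,\ s\in J}\big(1+\widetilde Y_s^{\sigma_s}\big)^{-\{\xi_s,\xi_j\}/d_{w_s}}.$$
So the field embedding given by $z^f\mapsto\hat y^{\gamma(f)}$, $f\in L$, sends $Y_j$ to $\widetilde Y_j$.

Since $h=1$, the sequence $(\widetilde Y_j)$ has period $M$, and hence so does $(Y_j)$. Let $N'$ be the least positive multiple of $p$ that is a period of $(Y_j)$. It depends only on the type. Now $\widetilde Y_j$ is $\hat y^{\xi_j}$ times a power series with constant term $1$, so it determines $\xi_j$. Thus $\xi$ has period $N'$. Take $N_i$ to be a common multiple of these numbers over the finitely many types of periodic points. ∎

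### 5.2 Proof of Theorem 5.1

Let $N$ be a common multiple of $N_1,\dots,N_p$. Fix $i$ and $d$, and let $Z\subset\mathcal A^{\mathbb N}$ be the open and closed set on which
$$\mathfrak q_{i+1}(\xi)\cdots\mathfrak q_{i+N}(\xi)\ne1\quad\text{in }\mathcal G_d.$$
By Lemma 5.4, $Z$ contains no periodic point of $X$. If $n=i+kp$ and $T^ku\notin Z$, then $\mathfrak p_{n+N}=\mathfrak p_n$ in $\mathcal G_d$. By (1), $S_{n+N}$ and $S_n$ then agree in degree at most $d$.

**Part (a).** Suppose that $\{k:T^ku\in Z\}$ has positive upper Banach density. Choose intervals of integers, with lengths and left endpoints tending to infinity, on which its density stays bounded below. Average the point masses at $T^ku$ over these intervals and take a weak limit. This gives a $T$-invariant probability measure supported on $X$ for which $Z$ has positive mass.

By Lemma 5.3, some point of $X\cap Z$ has positive mass. By Poincaré recurrence that point is periodic, a contradiction.

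**Part (b).** Clearly (i) implies (ii). Lemma 4.3 shows that (ii) implies (iii).

Assume (iii), with eventual period $M$ a multiple of $p$. By (K1), for each large $n_0$ there is an $A\in GL_r(\mathbb Z)$ with $C_{n_0+lM}=C_{n_0}A^l$ for all $l\ge0$. By (K1) and (K2), $C'_{kp}$ is $C_{i+kp}^{-1}$ times a matrix from a fixed finite set. So for all large $k$,
$$C'_{kp}=A^{-l}G,$$
where $(A,G)$ belongs to a fixed finite list and $l\to\infty$ with $k$.

Let $\xi\in X$, and refine its subsequence so that $(A,G)$ is constant. For $f\in L$, the vector $A^{-l}Gf$ takes the same value for infinitely many $l$. So $GL$ lies in the lattice of vectors with periodic $A$-orbit, on which $A$ has finite order. Hence $\gamma$ is the restriction of $A^{-l}G$ for some $l$ less than that order.

As in Lemma 5.3, $\xi$ is determined by its type and this matrix. Therefore $X$ is finite. Since $TX=X$, all its points are periodic, so $X\cap Z=\emptyset$. Thus $T^ku\notin Z$ for all large $k$. As $i$ and $d$ were arbitrary, (i) follows. ∎

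## 6 Exact Formulas for Deformed $F$-Polynomials

If $|u_j|\to\infty$, then only finitely many $u_j^+$ have any given degree. In that case (2) shows that $S_i,S_{i+p},\dots$ converges, with limit
$$\sum_{m}\ \prod_{j\ge1}\binom{u_j^\vee\cdot\big(e_{v_i}+\sum_{s<j}m_sB'u_s^+\big)}{m_j}\ y^{\sum_jm_ju_j^+},\tag{6}$$
where $m$ runs over finitely supported sequences of nonnegative integers. We give two classes where this happens.

### 6.1 Green Sequences

The first recovers Gupta's convergence theorem and extends it to skew-symmetrizable matrices.

**Theorem 6.1.** *For a green $p$-periodic sequence, $S_i,S_{i+p},\dots$ converges to (6) for every $i$.*

*Proof.* We first show that every $u(a,b)$ with $1\le a\le b$ is positive. Suppose inductively that the sequence started at $B_{a-1}$ is green. Note that $u(a,b-1)=\pm e_{v_b}$ if and only if $C(a,b-1)e_{v_b}=\pm e_{v_a}$.

The vector $u(a,a)$ is positive. If $u(a,b)$ is the first negative one, then $u(a,b-1)=e_{v_b}$. By (4), $C(a-1,b-1)e_{v_b}=-e_{v_a}$, contradicting greenness. So all $u(a,b)$ are positive.

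By (4) again, $C(a,b-1)e_{v_b}$ could be negative only if it were $-e_{v_a}$. That would make $u(a,b-1)$ negative. So the sequence started at $B_a$ is green, completing the induction.

Hence all $u_j$ are positive. Suppose $|u_j|\not\to\infty$, and let $d$ be the least value that $|u_j|$ takes infinitely often. For large $j$, the image of $\mathfrak q_j$ in $\mathcal G_d$ is either trivial or the map
$$x^m\mapsto x^m\big(1-(u_j^\vee\cdot m)\,\hat y^{u_j}\big),$$
and the second case occurs infinitely often. On $x_1\cdots x_r$ these corrections add and all have the same sign. This contradicts Lemma 2.1(c). ∎

### 6.2 Period One Quivers

Following Fordy and Marsh [FM], say that $B$ has *period one* if mutating at $1$ gives $B$ with all indices increased by one modulo $r$. This is one of the four conditions defining Gupta's symmetric quivers [G, Section 4.1]. The other three, which include greenness, are not needed for convergence.

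**Theorem 6.2.** *Let $B$ have period one, and mutate at $1,2,\dots,r,1,2,\dots$. Then either the sequence $(S_n)$ is periodic, or $S_i,S_{i+r},\dots$ converges to (6) for every $i$.*

*Proof.* By cyclic symmetry, $u(a-1,b)$ is a permutation of the entries of $u(a,b+1)$. So (4) gives $|u_{j+1}|\le K|u_j|$.

Suppose $|u_j|\not\to\infty$ for some $i$. Then some $\xi\in X$ has all its entries finite. The vertices $w_1,\dots,w_r$ are distinct, so for $j\le r$
$$f_j\in e_{w_j}+\operatorname{span}(e_{w_1},\dots,e_{w_{j-1}}).$$
Thus $L=\mathbb Z^r$, and $C'_{kr}=C'_{lr}$ for some $k<l$.

Mutation of the pair consisting of the exchange matrix and the $C$-matrix is invertible. Therefore $C'_M=I$ for $M=(l-k)r$. By (K2) and cyclic symmetry, $C_M=I$. So $B_n$, $v_n$ and $C_n$ have period $M$, and by Corollary 3.2 so does $S_n$. ∎

## 7 Future Research

The natural correction of Gupta's convergence conjecture is that, for every periodic sequence, $S_i,S_{i+N},\dots$ converges for some $N$ and all $i$. We have proved this in full only in the cases above, and outside a set of density zero in general. By Theorem 5.1(b), it is equivalent to eventual periodicity of the colors, a statement about $C$-matrices alone. In the language of Section 5, it would suffice to show that the countable set $X$ is always finite.
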